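# Rigidity of transmutation operators of higher order and pseudoanalytic functions of the spectral parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delsarte's transmutation operators make any two Sturm–Liouville operators similar on $C^\infty(\mathbb R)$. We study the classification, up to such a similarity, of differential operators $\frac{d^n}{dx^n}+\sum_{j\le n-2}b_j(x)\frac{d^j}{dx^j}$ of order $n\ge3$ with smooth coefficients. For odd $n$ the problem is solved completely: every transmutation is a multiple of a translation. For even $n$ and a generic operator, every transmutation is a multiple of a translation or a reflection. An operator of even order is transmutable to $\frac{d^n}{dx^n}$ if and only if it is a power of a Sturm–Liouville operator. The proofs rest on a Paley–Wiener type theorem for arbitrary smooth coefficients, obtained from a similarity principle for pseudoanalytic functions of the spectral parameter. As an application, the inverse of the Cauchy problem for any such operator is shown to be unicellular.

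## 1. Introduction

Two differential operators $A$ and $B$ are called transmutable if $AT=TB$ for an automorphism $T$ of a function space. For second order operators such a $T$ always exists and has the Volterra form
$$Tu(x)=u(x)+\int_{-x}^{x}K(x,y)u(y)\,dy, \tag{1.1}$$
see [6], [15]. Kravchenko and Torba [12] constructed the kernel $K$ by means of hyperbolic pseudoanalytic functions. In their definition the relation $AT=TB$ holds on all sufficiently smooth functions, with no initial conditions, and we adopt this requirement.

The question of what survives for order $n>2$ goes back to Delsarte (see [18, Sect. 4]). Delsarte and Lions [7] proved that, in the space of entire functions, any two monic operators of the same order with entire coefficients are transmutable. Fage and Nagnibida [8] treated spaces which depend on the operator. In the real domain, research concentrated on operators of a prescribed Volterra form acting on functions subject to initial conditions. Sakhnovich [17] proved their existence for analytic coefficients, Matsaev [16] showed that they may fail to exist, and Malamud [13], [14] obtained necessary conditions of analyticity. To our knowledge, the classification on $C^\infty(\mathbb R)$ has remained open for every $n>2$. So has the description of the operators transmutable to $d^n/dx^n$.

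In the present work we prove the following for monic operators without a term of order $n-1$. Nothing is assumed about the form of $T$.

1. If $n\ge3$ is odd, two operators are transmutable only when one is a translate of the other, and every transmutation is a multiple of a translation (Theorem 4.2).
2. If $n$ is even and $p$ is a monic polynomial of degree $n/2$, the operators transmutable to $p(d^2/dx^2+q_0)$ are exactly the operators $p(d^2/dx^2+q)$ (Theorem 5.1). Together with the first result, this determines the class of $d^n/dx^n$ for every $n$.
3. If $n\ge4$ is even, a generic operator admits no transmutations other than multiples of translations and reflections (Theorem 6.3).

For even $n$ we do not classify all the exceptional operators; see Remark 6.4.

The main difficulty is that the usual proofs of Paley–Wiener and Titchmarsh theorems for differential operators use transmutations, which are unavailable here. We use instead the Birkhoff solutions in the normalization of Beals, Deift and Tomei [3]. Their jumps in the spectral parameter $\rho$ couple $\rho$ with $\bar\rho$, as in a Vekua equation. Equations of this kind are familiar in inverse scattering [1]. A version of the Bers–Vekua similarity principle [4], [19] then reduces the matter to holomorphic functions. For these we follow the classical route to Titchmarsh's theorem through the Ahlfors–Heins theorem [2], [5].

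In Section 2 we prove the Paley–Wiener type theorem. In Section 3 we attach to every intertwining operator a $2\times2$ symbol which determines the convex hull of the support of its kernel in the second variable. Sections 4, 5 and 6 contain the three results above. Section 7 gives applications to operators on a segment.

## 2. Pseudoanalytic functions of the spectral parameter

### 2.1. Birkhoff solutions

Throughout, $n\ge3$, $D=d/dx$, $\omega=e^{2\pi i/n}$, and $E=C^\infty(\mathbb R)$ is the Fréchet space of smooth complex-valued functions. By $\mathcal A_n$ we denote the set of operators
$$B=D^n+V,\qquad V=\sum_{j=0}^{n-2}b_jD^j,\quad b_j\in E,$$
with the topology of $E^{n-1}$. Every monic operator is brought to this form by conjugation with a non-vanishing function.

For a given $\lambda=\rho^n$, the letter $\xi$ runs over the $n$ roots of $\xi^n=\lambda$. Let $\Sigma=\{\rho\notin\mathbb R:\rho^n\in\mathbb R\}$, a finite union of rays. Two distinct roots have the same real part only if they are conjugate points of $\Sigma$. Put
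$$[u]_x=\max_{j<n}|\rho^{-j}u^{(j)}(x)|.$$
Suppose that at a point $x$ the ratios $y^{(j)}(x,\xi)/(\xi^je^{\xi x})$, $j<n$, are sufficiently close to $1$. The invertibility of the Vandermonde matrix gives
$$\Big[\sum_\xi c_\xi\, y(\xi)\Big]_x\asymp\max_\xi|c_\xi e^{\xi x}|, \tag{2.1}$$
with constants depending only on $n$. Here and below $y(\xi)$ stands for $y(\cdot,\xi)$.

**Lemma 2.1** (cf. [3]). *Let the coefficients $b_j$ have compact support. For large $|\rho|$ there are solutions $\psi(\rho)$ of $B\psi=\rho^n\psi$, holomorphic off $\Sigma$ and continuous up to each side of $\Sigma$, such that for every $j\ge0$*
$$\psi^{(j)}(x,\rho)=\rho^je^{\rho x}(1+O(1/\rho))\quad\text{uniformly in }x\in\mathbb R. \tag{2.2}$$
*On $\Sigma$ the two boundary values, taken in either order, satisfy*
$$\psi_+(\rho)-\psi_-(\rho)=\alpha\psi_-(\rho)+\beta\psi_*(\bar\rho),\qquad\alpha,\beta=O(1/\rho), \tag{2.3}$$
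*where $\psi_*$ is either of the boundary values at $\bar\rho$.*

*Proof.* For real $a$, the function
$$G_a(x)=\sum_\xi\frac{e^{\xi x}}{n\xi^{n-1}}\big(\mathbf 1_{x>0}-\mathbf 1_{\operatorname{Re}\xi>a}\big)$$
is a fundamental solution of $D^n-\rho^n$, and $|G_a^{(j)}(x)|\le|\rho|^{j+1-n}e^{ax}$ for $j<n$. Hence $u\mapsto G_a*Vu$ has norm $O(1/\rho)$ with respect to $\sup_xe^{-ax}[u]_x$.

Take $a=\operatorname{Re}\rho$ and solve $\psi=e^{\rho x}-G_a*V\psi$ by iteration. The set of $k$ with $\operatorname{Re}\omega^k\rho>\operatorname{Re}\rho$ is constant in each sector bounded by $\Sigma$. This gives holomorphy, continuity up to the boundary, and (2.2) for $j<n$. Higher derivatives are found from the equation.

On $\Sigma$ we have $[\psi_+-\psi_-]_x\le C|\rho|^{-1}e^{x\operatorname{Re}\rho}$ for all $x$. Expand this difference in the basis $\psi(\xi)$, with any choice of sides. By (2.1), letting $x\to\pm\infty$, only the roots with $\operatorname{Re}\xi=\operatorname{Re}\rho$ occur, and their coefficients are $O(1/\rho)$. ∎

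For an arbitrary $B\in\mathcal A_n$, cut off the coefficients outside $[-m,m]$, leaving them unchanged on this segment, and let $\psi_m$ be the resulting solutions. Choose $r_m\uparrow\infty$ so that the relative errors in (2.2) for $\psi_m$ and $j\le m+n$ are below $1/m$ when $|\rho|\ge r_m$. For $r_m\le|\rho|<r_{m+1}$, let $e_B(\rho)$ be the solution of $Bu=\rho^nu$ which equals $\psi_m(\rho)$ on $[-m,m]$. On $\Sigma$ either side may be used. Then for every $j$
$$e_B^{(j)}(x,\rho)=\rho^je^{\rho x}(1+o(1)),\qquad|\rho|\to\infty, \tag{2.4}$$
locally uniformly in $x$ and uniformly in $\arg\rho$.

### 2.2. A similarity principle

**Lemma 2.2.** *Let $W$ be a $\mathbb C^2$-valued function, defined for large $|\rho|$, holomorphic off $\Sigma$ and continuous up to each side of $\Sigma$. Suppose that $|W_+-W_-|\le C|\rho|^{-1}|W_-|$ on $\Sigma$. Then there is a function $H$, holomorphic for all large $|\rho|$, such that*
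$$\tfrac12|W|\le|H|\le2|W|\quad\text{if }\operatorname{dist}(\rho,\Sigma)\ge1,\qquad|H(\rho)|\le C\sup_{|\zeta-\rho|\le1}|W(\zeta)|.$$

*Proof.* For $|\rho|>r_1$ and $W_-\ne0$ define the matrix $J=(W_+-W_-)W_-^*/|W_-|^2$, and put $J=0$ at the other points of $\Sigma$. Then $W_+=(I+J)W_-$ for $|\rho|>r_1$. The norms of $J$ in $L^\infty(\Sigma)$ and $L^2(\Sigma)$ tend to zero as $r_1\to\infty$.

Let $\mathcal C$ be the Cauchy integral over $\Sigma$. Its boundary operators $\mathcal C_\pm$ are bounded on $L^2(\Sigma)$, so for large $r_1$ the equation $\nu=-(I+\mathcal C_+\nu)J$ has a solution of small $L^2$ norm. The matrix $\Phi=I+\mathcal C\nu$ satisfies $\Phi_+(I+J)=\Phi_-$. By the Cauchy–Schwarz inequality, $|\Phi-I|\le\frac12\operatorname{dist}(\rho,\Sigma)^{-1/2}$.

The function $H=\Phi W$ has equal boundary values on the two sides of $\Sigma$ for $|\rho|>r_1$, and they are attained in $L^2_{\rm loc}$. By Morera's theorem it is holomorphic there. The first estimate is clear. The second follows from the mean value property on unit discs. ∎

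### 2.3. A Paley–Wiener type theorem

For a function $g$ of $r\to+\infty$ define its indicator by $\operatorname{ind}g=\limsup r^{-1}\log|g(r)|$. We call $g$ *negligible* if $\operatorname{ind}g=-\infty$. We call it *regular* if it is negligible, or if $\operatorname{ind}g$ is finite and is the limit of $r^{-1}\log|g(r)|$ outside a set of finite logarithmic measure. Indicators of regular functions add under multiplication.

We use the Ahlfors–Heins theorem in Hayman's form [9]. *Let $U\le0$, $U\not\equiv-\infty$, be subharmonic in $\operatorname{Re}z>0$, and let $\tau=\sup U(z)/\operatorname{Re}z$. Then $U(re^{i\theta})/r\to\tau\cos\theta$, uniformly in $\theta$, as $r\to\infty$ outside a set of finite logarithmic measure.*

**Theorem 2.3.** *Let $B\in\mathcal A_n$, let $\mu\ne0$ be a compactly supported distribution, and put $F(\rho)=\langle\mu,e_B(\rho)\rangle$. If $\cos\theta\ne0$ and $e^{i\theta}\notin\Sigma$, then the function $\max_\pm|F(re^{\pm i\theta})|$ is regular, with indicator*
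$$\max\{y\cos\theta:\ y\in\operatorname{supp}\mu\}.$$
*For compactly supported coefficients the same holds with $\psi$ in place of $e_B$.*

*Proof.* We begin with $F(\rho)=\langle\mu,\psi(\rho)\rangle$. Let $\cos\theta>0$; the other case is symmetric. Put $s=\max\operatorname{supp}\mu$. By (2.2), for some $N$,
$$|F(\rho)|\le C|\rho|^Ne^{s\operatorname{Re}\rho},\qquad\operatorname{Re}\rho\ge0.$$
By (2.3), Lemma 2.2 applies to $W(\rho)=\big(F(\rho),\overline{F(\bar\rho)}\big)$. The function $\log|H|-N\log|\rho|-s\operatorname{Re}\rho$ is subharmonic and bounded above in a half-plane $\operatorname{Re}\rho>r_2$. Unless $H\equiv0$ there, the Ahlfors–Heins theorem gives a number $s_0\le s$ such that $|W(re^{i\theta})|$ is regular with indicator $s_0\cos\theta$, and
$$|F(\rho)|\le C|\rho|^Ne^{s_0\operatorname{Re}\rho},\qquad\operatorname{Re}\rho>r_2,\quad\operatorname{dist}(\rho,\Sigma)\ge1. \tag{2.5}$$
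If $H\equiv0$, then (2.5) holds for every $s_0$. It therefore suffices to deduce from (2.5) that $\mu=0$ on $(s_0,\infty)$.

Let $\varphi\in C_c^\infty(s_0,\infty)$, and let $u_\lambda$ solve $(B-\lambda)u=\varphi$ with $u=0$ for $x\le s_0$. The function $g(\lambda)=\langle\mu,u_\lambda\rangle$ is entire of order at most $1/n<1/2$. Solving $v=G_0*(\varphi-Vv)$ gives another solution of the same equation, with $v^{(j)}=O(|\rho|^j)$ on $\mathbb R$ for every $j$. Expand $u_\lambda-v$ in the basis $\psi(\xi)$ and use (2.1) for $x\le s_0$. We obtain
$$u_\lambda=v+\sum_{\operatorname{Re}\xi\ge0}c_\xi\psi(\xi),\qquad|c_\xi|\le Ce^{-s_0\operatorname{Re}\xi}. \tag{2.6}$$

On the ray $\arg\lambda=\pi/4$ the roots lie neither on $\Sigma$ nor on the imaginary axis. Hence (2.5) and (2.6) give $g(\lambda)=O(|\lambda|^{N/n})$ on this ray. By the Phragmén–Lindelöf principle, $g$ is a polynomial of degree at most $N/n$.

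Now take $\varphi=B^{k+1}\varphi_0$ with $k>N/n$ and $\varphi_0\in C_c^\infty(s_0,\infty)$. The coefficient of $\lambda^k$ in $u_\lambda$ is $\varphi_0$, so $\langle\mu,\varphi_0\rangle=0$. This proves the statement for $\psi$.

For general $B$, take $m$ with $\operatorname{supp}\mu\subset(-m,m)$. For $\rho=re^{\pm i\theta}$ write $e_B(\rho)=\sum c_\xi\psi_m(\xi)$ on $[-m,m]$. Apply (2.1) to $e_B(\rho)-\psi_m(\rho)$ at $x=0,\pm m$. This gives $c_\rho=1+o(1)$ and $c_\xi=O(e^{-amr})$ for $\xi\ne\rho$, where $a=a(\theta)>0$. For large $r$ we have $|\langle\mu,\psi_m(\xi)\rangle|\le e^{Cr}$ with $C$ independent of $m$. Choosing $m$ large finishes the proof. ∎

## 3. Transmutation operators and their symbols

The following is the definition used in [12], adapted to the space $E$.

**Definition 3.1.** Let $A,B\in\mathcal A_n$. A continuous linear operator $T:E\to E$ is an *intertwining operator* from $B$ to $A$ if $AT=TB$. It is a *transmutation* if it also has a continuous inverse. A transmutation is *trivial* if $Tu(x)=\gamma u(\pm x+c)$ with constants $\gamma\ne0$ and $c\in\mathbb R$. The operator $B$ is *rigid* if every transmutation from $B$ to any $A\in\mathcal A_n$ is trivial.

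For an intertwining operator $T$, let $K_x=K_x^T$ be the union of the supports of the distributions $u\mapsto(Tu)^{(j)}(x)$, $j<n$. Since $T$ maps solutions to solutions, we can write
$$Te_B(\zeta)=\sum_{\xi^n=\zeta^n}t(\xi,\zeta)\,e_A(\xi).$$
The *symbol* of $T$ is the $2\times2$ matrix $\sigma=\sigma^T$ with entries
$$\sigma_{\varepsilon\varepsilon'}(r)=t(\varepsilon r,\varepsilon'r),\qquad\varepsilon,\varepsilon'=\pm1.$$
For odd $n$ the off-diagonal entries are defined to be zero.

**Proposition 3.2.** *The entries of $\sigma$ are regular. For all $x\in\mathbb R$ and $\varepsilon'=\pm1$,*
$$\max_{y\in K_x}\varepsilon'y=\max_{\varepsilon=\pm1}\big(\varepsilon x+\operatorname{ind}\sigma_{\varepsilon\varepsilon'}\big), \tag{3.1}$$
*where $\max\emptyset=-\infty$.*

*Proof.* Let $\varepsilon'=1$; the other case is symmetric. Put $s(x)=\max K_x$. For $|\theta|<\pi/2$ with $e^{i\theta}\notin\Sigma$, Theorem 2.3 and (2.1) give
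$$s(x)\cos\theta=\max_\pm\operatorname{ind}\,[Te_B(re^{\pm i\theta})]_x=\max_{\pm,\,k}\Big(x\cos\big(\pm\theta+\tfrac{2\pi k}n\big)+\operatorname{ind}t(\omega^kre^{\pm i\theta},re^{\pm i\theta})\Big). \tag{3.2}$$
Thus $s$ is either identically $-\infty$ or convex and piecewise linear. For every such $\theta$, each of its slopes is among the numbers
$$\cos\tfrac{2\pi k}n\mp\tan\theta\,\sin\tfrac{2\pi k}n.$$
A fixed number can have this form for infinitely many $\theta$ only through an index $k$ with $\omega^k=\pm1$. Hence
$$s(x)=\max(x+\alpha,\,-x+\beta),$$
with $\beta=-\infty$ for odd $n$. Comparing with (3.2) for $\theta=0$ as $x\to\pm\infty$, we find $\alpha=\operatorname{ind}\sigma_{++}$ and $\beta=\operatorname{ind}\sigma_{-+}$.

Suppose that $\alpha$ is finite. For large $x$, the term $k=0$ in (3.2) with $\theta=0$ is strictly larger than the others. Since $[Te_B(r)]_x$ is regular, so is $\sigma_{++}$. Taking $-x$ large gives the same for $\sigma_{-+}$. ∎

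In particular, there is $c\ge0$ such that
$$K_x\subset[-|x|-c,\ |x|+c]\quad\text{for all }x. \tag{3.3}$$
Hence $[Te_B(\zeta)]_x\le C_x|\zeta|^{N_x}e^{(|x|+c)|\operatorname{Re}\zeta|}$. Using (2.1) at $x=0,\pm Y$, we obtain for every $Y>0$ and all sufficiently large $|\zeta|$
$$|t(\xi,\zeta)|\le\exp\big(C|\zeta|-Y(|\operatorname{Re}\xi|-|\operatorname{Re}\zeta|)_+\big), \tag{3.4}$$
with $C$ independent of $Y$.

We write $\simeq$ for equality up to negligible terms.

**Proposition 3.3.** *For composable intertwining operators, $\sigma^{ST}\simeq\sigma^S\sigma^T$.*

*Proof.* We have $t^{ST}(\varepsilon r,\varepsilon'r)=\sum_\xi t^S(\varepsilon r,\xi)\,t^T(\xi,\varepsilon'r)$. If $\xi\ne\pm r$, then $|\operatorname{Re}\xi|\le\vartheta r$ with a fixed $\vartheta<1$. By (3.4), the first factor is then negligible and the second is exponentially bounded. ∎

## 4. Classification of operators of odd order

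We need an elementary observation. Suppose that $K_x^T\subset\{x\}$ for all $x$. By continuity, on each bounded interval $Tu=\sum_{j\le m}\gamma_ju^{(j)}$ for some $m$. Applying $T$ to monomials shows that the $\gamma_j$ are smooth. We call such an operator *local*.

**Proposition 4.1.** *A transmutation whose symbol is diagonal or antidiagonal, up to negligible terms, is trivial.*

*Proof.* Let $\sigma^T$ be diagonal and put $S=T^{-1}$. From $\sigma^S\sigma^T\simeq I$ we get $\sigma^S_{\varepsilon\varepsilon}\sigma^T_{\varepsilon\varepsilon}\simeq1$. Hence $|\sigma^T_{\varepsilon\varepsilon}|\ge e^{-Cr}$, and $\sigma^S$ is diagonal too. By regularity, the numbers $a_\varepsilon=\operatorname{ind}\sigma^T_{\varepsilon\varepsilon}$ are finite and $\operatorname{ind}\sigma^S_{\varepsilon\varepsilon}=-a_\varepsilon$.

By (3.1), the convex hull of $K_x^T$ is $[x-a_-,\,x+a_+]$, and that of $K_x^S$ is $[x+a_-,\,x-a_+]$. Both are non-empty, so $a_++a_-=0$. After composing $T$ with a translation, we may assume that $T$ and $S$ are local.

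Suppose that $T$ had positive order on some interval. On a smaller interval, both $T$ and $S$ would have constant order and non-vanishing leading coefficients. Then $ST=I$ would have positive order, which is impossible. So $T$ is multiplication by a function $\gamma$. The terms with $D^{n-1}$ in $A\gamma=\gamma B$ give $\gamma'=0$.

In the antidiagonal case $n$ is even. The reflection $\mathcal Ru(x)=u(-x)$ is then a transmutation from $\mathcal RB\mathcal R\in\mathcal A_n$ to $B$. Its symbol is antidiagonal by (3.1), so the first case applies to $T\mathcal R$. ∎

For odd $n$ every symbol is diagonal. The proof above therefore gives the complete classification.

**Theorem 4.2.** *Let $n\ge3$ be odd. Operators $A=D^n+\sum a_jD^j$ and $B=D^n+\sum b_jD^j$ from $\mathcal A_n$ are transmutable if and only if there is $c\in\mathbb R$ such that $a_j(x)=b_j(x+c)$ for all $j$. Every transmutation has the form $Tu(x)=\gamma u(x+c)$.*

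## 5. Operators transmutable to the $n$-th derivative

**Theorem 5.1.** *Let $n\ge4$ be even, let $p$ be a monic polynomial of degree $n/2$, and let $B=p(D^2+q_0)$ with $q_0\in E$. An operator $A\in\mathcal A_n$ is transmutable to $B$ if and only if $A=p(D^2+q)$ for some $q\in E$.*

*Proof.* For every $q\in E$ there is a transmutation of the form (1.1), with a smooth kernel, from $D^2$ to $D^2+q$; see [15, Chap. 1] and [12, Sect. 3]. This proves sufficiency.

Conversely, let $T$ be a transmutation from $B$ to $A$. Put $L_0=D^2+q_0$ and $L=TL_0T^{-1}$. Then $p(L)=A$, and $L$ is an intertwining operator from $A$ to itself.

The operator $L_0$ is local and commutes with $B$. By (3.1), $\sigma^{L_0}\simeq\operatorname{diag}(z_+,z_-)$. By (2.1) and (2.4), $z_\pm=r^2(1+o(1))$. Proposition 3.3 and the equality $p(L_0)=B$ give $p(z_\pm)\simeq r^n$. Since
$$p(z_+)-p(z_-)=(z_+-z_-)\,\tfrac n2\,r^{n-2}(1+o(1)),$$
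we get $z_+\simeq z_-$. Thus the symbol of $L_0$ is scalar, and
$$\sigma^L\simeq\sigma^T\sigma^{L_0}\sigma^{T^{-1}}\simeq z_+I.$$

As $\operatorname{ind}z_+=0$, formula (3.1) shows that $L$ is local. The equality $p(L)=A$ forces $L=\gamma_2D^2+\gamma_1D+q$ with $\gamma_2^{n/2}=1$, so $\gamma_2$ is constant. Then $\sigma^L_{++}=\gamma_2r^2(1+o(1))$, whence $\gamma_2=1$. Finally $\gamma_1=0$, because $A$ has no term with $D^{n-1}$. ∎

**Corollary 5.2.** *An operator $A\in\mathcal A_n$ is transmutable to $D^n$ if and only if $A=D^n$ for odd $n$, and $A=(D^2+q)^{n/2}$ with $q\in E$ for even $n$.*

**Example 5.3.** For $n\ge3$, the operator $D^n+q(x)$ is transmutable to $D^n$ only if $q\equiv0$. Indeed, for even $n$ the coefficient of $D^{n-2}$ in $(D^2+v)^{n/2}$ is $nv/2$, so $v$ must vanish. This applies even to polynomial $q$, for which the transmutations of [7] and [17] exist.

## 6. Rigidity of generic operators of even order

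In this section $n\ge4$ is even. Put $\rho_1=\rho$ and $\rho_2=\rho/\omega$. Let $\mathbb D$ be the disc $|\rho-e^{i\pi/n}|\le1/n$. In its interior fix closed discs $\mathbb D_1$ and $\mathbb D_2$, lying respectively below and above the ray $\arg\rho=\pi/n$.

On $\mathbb D$ we have $|\arg\rho-\pi/n|<\pi/(2n)$. Hence there is $a>0$ with the following properties.

- On $\mathbb D$, $\min(\operatorname{Re}\rho_1,\operatorname{Re}\rho_2)$ is at least $a$, and at least $a+|\operatorname{Re}\xi|$ for every root $\xi\ne\pm\rho_1,\pm\rho_2$.
- On $\mathbb D_1$, $\operatorname{Re}(\rho_1-\rho_2)\ge a$.
- On $\mathbb D_2$, $\operatorname{Re}(\rho_2-\rho_1)\ge a$.

We shall place a tiny bump far to the right. It makes the continuation of one slowly growing solution from $\mathbb D_1$ to $\mathbb D_2$ very large, and nothing on the left compensates for this.

**Definition 6.1.** For integers $Y\ge1$ and $N\ge Y+n$, let $\mathcal U(Y,N)$ be the set of $B\in\mathcal A_n$ with the following property. There exist $R>N$, solutions $f(\zeta)$ of $Bf=\zeta^nf$ holomorphic near the annulus $R/2\le|\zeta|\le2R$, and functions $\beta_\pm(\rho)$ holomorphic near $R\mathbb D$, such that:

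(i) $|\zeta^{-j}e^{-\zeta x}f^{(j)}(x,\zeta)-1|<1/N$ on the annulus, for $|x|\le Y$ and $j\le N$;

(ii) $|\beta_-|<1$ and $|\beta_+|<e^{3(Y+1)R}$ on $R\mathbb D$, while $|\beta_+|>e^{(aY-2)R}$ on $R\mathbb D_2$;

(iii) on $R\mathbb D_1$, the solutions $u_\pm=f(\pm\rho_2)+\beta_\pm f(\rho_1)$ satisfy $|u_\pm^{(j)}(x)|<e^{R+|x|\operatorname{Re}\rho_2}$ for $|x|\le N$ and $j\le N$.

**Lemma 6.2.** *The set $\mathcal U(Y,N)$ is open and dense in $\mathcal A_n$. Its elements with real coefficients are dense among the operators with real coefficients.*

*Proof.* For a nearby operator, keep $R$, $\beta_\pm$ and the Cauchy data of $f$ at $0$. The conditions are strict inequalities on compact sets, so they persist. This proves openness.

For density, let $B_0$ have polynomial coefficients $b_j$ of degree at most $d$, and let $R\to\infty$. We first construct solutions for $B_0$. Write
$$e^{-\zeta x}(B_0-\zeta^n)e^{\zeta x}=D\Pi_\zeta+V_\zeta,\qquad\Pi_\zeta=\prod_{k=1}^{n-1}\big(D+(1-\omega^k)\zeta\big),\qquad V_\zeta=\sum_jb_j(\zeta+D)^j.$$
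Give polynomials the norm $\|\sum c_jx^j\|=\sum|c_j|N^j$. On polynomials of degree at most $\kappa R$ we have $\|D\|\le\kappa R$. So for a small fixed $\kappa$ and $\zeta$ in the annulus, $\|\Pi_\zeta^{-1}\|=O(R^{1-n})$ and $\|V_\zeta\|=O(R^{n-2})$ on such polynomials. The operator $Q=-\int_0^x\Pi_\zeta^{-1}V_\zeta$ therefore has norm $O(1/R)$, and it raises degrees by at most $d+1$.

Let $M=\lfloor\kappa R/(d+1)\rfloor-1$. Then
$$(B_0-\zeta^n)\Big(e^{\zeta x}\sum_{l=0}^MQ^l1\Big)=e^{\zeta x}V_\zeta Q^M1.$$
On $[-N,N]$ the right side and its derivatives decay faster than any exponential of $R$. Let $f_0(\zeta)$ be the exact solution with the same Cauchy data at $0$. It is holomorphic in $\zeta$, and
$$f_0^{(j)}=\zeta^je^{\zeta x}(1+O(1/R)),\qquad|x|\le N,\quad j\le N.$$

Next put $x_0=Y+1$ and
$$B=B_0+q,\qquad q(x)=e^{-R}R^2\chi\big(R^2(x-x_0)\big),$$
where $0\le\chi\in C_c^\infty(-1,1)$ and $\int\chi=1$. Then $B\to B_0$ as $R\to\infty$. Let $f(\zeta)$ be the solution for $B$ which equals $f_0(\zeta)$ to the left of $\operatorname{supp}q$. Condition (i) holds for large $R$.

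On $\operatorname{supp}q$ we have $f(\zeta)=e^{\zeta x_0}(1+o(1))$. By variation of constants, to the right of $\operatorname{supp}q$,
$$f(\zeta)=f_0(\zeta)+\sum_\xi c(\xi,\zeta)f_0(\xi),\qquad c(\xi,\zeta)=-\frac{e^{-R}e^{(\zeta-\xi)x_0}}{n\xi^{n-1}}(1+o(1)),$$
with holomorphic coefficients. Define
$$\beta_\pm=-\frac{c(\rho_1,\pm\rho_2)}{1+c(\rho_1,\rho_1)}.$$
Then (ii) holds for large $R$.

On $R\mathbb D_1$ we have $|\beta_\pm|\le e^{x_0\operatorname{Re}(\rho_2-\rho_1)}$. Hence $u_\pm^{(j)}=O(R^je^{|x|\operatorname{Re}\rho_2})$ to the left of $\operatorname{supp}q$. This bound persists across $\operatorname{supp}q$, whose length is at most $2R^{-2}$. To the right of it, by the choice of $\beta_\pm$, the solutions $u_\pm$ contain only $f_0(\xi)$ with $\xi\ne\rho_1$. For these roots $\operatorname{Re}\xi\le\operatorname{Re}\rho_2$, so by (2.1) the bound persists up to $x=N$. This proves (iii). If $B_0$ has real coefficients, so does $B$. ∎

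**Theorem 6.3.** *Let $n\ge4$ be even. The rigid operators contain a dense $G_\delta$ subset of $\mathcal A_n$, and also of the subspace of operators with real coefficients.*

*Proof.* Let $\mathcal G$ be the intersection of all the sets $\mathcal U(Y,N)$. By Lemma 6.2 and Baire's theorem, the operators $B$ with $B\in\mathcal G$ and $\mathcal RB\mathcal R\in\mathcal G$ form a dense $G_\delta$ set in either space. We shall prove:

$(*)$ *If $T$ is a transmutation from $B\in\mathcal G$ to $A$, then $\sigma_{+-}$ or $\sigma_{--}$ is negligible.*

This suffices. Indeed, $K_x^{T\mathcal R}=-K_x^T$, so by (3.1) the statement $(*)$ for $T\mathcal R$ says that $\sigma_{++}$ or $\sigma_{-+}$ is negligible. Thus each column of $\sigma$ has a negligible entry. No row is negligible, since $\sigma^T\sigma^{T^{-1}}\simeq I$. So $\sigma$ is diagonal or antidiagonal, and Proposition 4.1 applies.

To prove $(*)$, choose $c$ so that (3.3) holds for $T$ and $T^{-1}$. Fix a large $Y$, then a large $X\ge Y$, and let $N\to\infty$. Take $R$, $f$, $\beta_\pm$ from Definition 6.1. Below, $C$ and $a'$ are positive constants independent of $Y$, $X$ and $N$, which may change from line to line. A quantity is called *small* if for large $N$ it is bounded by $e^{(C-a'Y)R}$.

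Write
$$Tf(\zeta)=\sum_\xi\tau(\xi,\zeta)e_A(\xi),\qquad T^{-1}e_A(\zeta)=\sum_\xi\tau'(\xi,\zeta)f(\xi).$$
By (i), the proof of (3.4) applies with the points $x=0,\pm(Y-c)$. It gives
$$|\tau(\xi,\zeta)|,\ |\tau'(\xi,\zeta)|\le\exp\big(CR-Y(|\operatorname{Re}\xi|-|\operatorname{Re}\zeta|)_+\big). \tag{6.1}$$

*Step 1.* Let $\rho\in R\mathbb D$ and $\varepsilon=\pm1$. For two solutions $y,z$ of $Bu=\rho^nu$ put
$$w_\varepsilon(y,z)=\rho^{-1}e^{-(\rho_1+\rho_2)X}\big(Ty\,(Tz)'-(Ty)'\,Tz\big)(\varepsilon X).$$
Let $y_\xi$, $z_\xi$ be the coefficients of $Ty$, $Tz$ in the basis $e_A(\xi)$. By (2.4) and the choice of $a$,
$$w_\varepsilon(y,z)=\kappa_\varepsilon\big(y_{\varepsilon\rho_1}z_{\varepsilon\rho_2}-y_{\varepsilon\rho_2}z_{\varepsilon\rho_1}\big)+O\big(e^{-aXR}\max|y_\xi|\max|z_\xi|\big),\qquad|\kappa_\varepsilon|\asymp1. \tag{6.2}$$

The function $g_\varepsilon=w_\varepsilon(u_+,u_-)$ is holomorphic on $R\mathbb D$. By (ii), (6.1) and (6.2), it is bounded there by $e^{CYR}$.

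On $R\mathbb D_1$, use (iii), (3.3) and (2.1) at $x=0,\pm X$. All coefficients of $Tu_\pm$ are at most $e^{CR}$, and those at $\xi=\pm\rho_1$ are at most $e^{(C-aX)R}$. Hence $|g_\varepsilon|\le e^{(C-aX)R}$ on $R\mathbb D_1$. If $X$ is large enough in terms of $Y$, the two-constants theorem gives $|g_\varepsilon|\le1$ on $R\mathbb D_2$.

*Step 2.* By bilinearity,
$$g_\varepsilon=w_\varepsilon(f(\rho_2),f(-\rho_2))+\beta_-w_\varepsilon(f(\rho_2),f(\rho_1))+\beta_+w_\varepsilon(f(\rho_1),f(-\rho_2)).$$
The first two terms are at most $e^{CR}$. The lower bound in (ii) shows that $w_\varepsilon(f(\rho_1),f(-\rho_2))$ is small on $R\mathbb D_2$. On this disc $\tau(\pm\rho_2,\rho_1)$ is small by (6.1). Hence, by (6.2),
$$\tau(\varepsilon\rho_1,\rho_1)\,\tau(\varepsilon\rho_2,-\rho_2)\ \text{ is small on }R\mathbb D_2\text{ for both }\varepsilon. \tag{6.3}$$

We also have $\sum_\xi\tau'(\rho_1,\xi)\tau(\xi,\rho_1)=1$. On $R\mathbb D_2$ the terms with $\xi\ne\pm\rho_1$ are small by (6.1). So, for large $Y$, $\max_\varepsilon|\tau(\varepsilon\rho_1,\rho_1)|\ge e^{-CR}$ at each point of this disc. Together with (6.3), this shows that the product $\tau(\rho_2,-\rho_2)\tau(-\rho_2,-\rho_2)$ is small on $R\mathbb D_2$.

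*Step 3.* We transfer this estimate to the real axis. The function
$$P(\zeta)=e^{-2\zeta Y}\,(Tf(-\zeta))(Y)\,(Tf(-\zeta))(-Y)$$
is holomorphic in the region $R/2<|\zeta|<2R$, $|\arg\zeta|<\pi/n$. It is bounded there by $e^{CR}$, because $|\operatorname{Re}\xi|\le\operatorname{Re}\zeta$ for all roots $\xi$.

On the disc $\omega^{-1}R\mathbb D_2$ and on the segment $[R,3R/2]$, the roots other than $\pm\zeta$ satisfy $|\operatorname{Re}\xi|\le\operatorname{Re}\zeta-a'R$. On these two sets, therefore,
$$P(\zeta)=(1+o(1))\,\tau(\zeta,-\zeta)\tau(-\zeta,-\zeta)+\text{small}.$$
By Step 2, $P$ is small on the disc. By the two-constants theorem it is small on the segment.

Finally, let $r\in[R,3R/2]$ and expand $f(-r)$ in the basis $e_B(\xi)$. By (i) and (2.1) at $x=0$ and $x=Y$, the coefficient of $e_B(-r)$ is $1+o(1)$ and the others are small. Hence
$$\tau(\varepsilon r,-r)=(1+o(1))\,\sigma_{\varepsilon-}(r)+\text{small}.$$
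Thus $\sigma_{+-}\sigma_{--}$ is small on $[R,3R/2]$, for a sequence $R\to\infty$.

The union of these segments has infinite logarithmic measure. Both factors are regular, so $\operatorname{ind}\sigma_{+-}+\operatorname{ind}\sigma_{--}\le C-a'Y$. Since $Y$ is arbitrarily large, $(*)$ follows. ∎

**Remark 6.4.** The operators of Theorem 5.1 are not the only non-rigid ones. If $B$ commutes with $\mathcal R$, as $D^4+x^2$ does, then $I+\frac12\mathcal R$ is a non-trivial transmutation from $B$ to itself. We leave open the complete description of the non-rigid operators of even order.

## 7. Applications to Volterra operators

In [12] transmutations are considered on a segment $I=[-b,b]$. There the support condition in (1.1) turns out to be forced.

**Proposition 7.1.** *Let $A,B\in\mathcal A_n$, and let $T$ be a continuous operator on $C^\infty(I)$ with $AT=TB$. Then the functional $u\mapsto(Tu)(x)$ is supported in $[-|x|,|x|]$. If $n$ is odd and $T$ is invertible, then $A=B$ on $I$ and $T$ is a constant.*

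*Proof.* Formula (3.2) holds for $x\in I$. As before, it gives $\max K_x=\max(x+\alpha,-x+\beta)$ on $I$, with $\beta=-\infty$ for odd $n$. Since $K_{\pm b}\subset I$, we have $\alpha,\beta\le0$. The left end of $K_x$ is treated in the same way. For odd $n$ it follows that $T$ and $T^{-1}$ are local, and we conclude as in Proposition 4.1. ∎

The proposition covers automorphisms $T$ of $C(I)$ which map $C^n(I)$ onto itself and satisfy $AT=TB$ there. Such a $T$ maps every $C^{kn}(I)$ onto itself, and it is continuous on $C^\infty(I)$ by the closed graph theorem.

Our last result concerns the Volterra operator $\mathcal V_B$. It takes $\varphi\in L^p(0,1)$ to the solution of $Bu=\varphi$ with zero Cauchy data at $0$. For the integration operator, the description of the invariant subspaces is equivalent to Titchmarsh's convolution theorem [10]. It transfers to $\mathcal V_B$ whenever this operator is similar to $n$-fold integration. For non-analytic coefficients we know only of sufficient conditions for a vector to be cyclic, such as those of Khromov [11].

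**Theorem 7.2.** *For every $B\in\mathcal A_n$ and $1\le p<\infty$, the closed invariant subspaces of $\mathcal V_B$ in $L^p(0,1)$ are exactly the spaces $L^p(s,1)$, $0\le s\le1$.*

*Proof.* These spaces are invariant. Let $\varphi\in L^p$ and $\mu\in L^{p'}$ satisfy
$$s_0:=\min\operatorname{supp}\varphi<s_1:=\max\operatorname{supp}\mu.$$
By the Hahn–Banach theorem it is enough to show that
$$g(\lambda)=\sum_{k\ge0}\lambda^k\langle\mu,\mathcal V_B^{k+1}\varphi\rangle=\langle\mu,u_\lambda\rangle$$
is not identically zero, where $u_\lambda$ is defined as in the proof of Theorem 2.3.

We may assume that the coefficients have compact support. The decomposition (2.6) remains valid, with $[v]_x$ bounded. For $\lambda=r^n$ it gives
$$g(r^n)=c_r\langle\mu,\psi(r)\rangle+O\big(e^{\vartheta(s_1-s_0)r}\big),\qquad\vartheta<1.$$

Let $\psi^\dagger$ be the solutions of Lemma 2.1 for $(-1)^nB^t\in\mathcal A_n$, where $B^t$ is the formal transpose. Apply Lagrange's identity to $u_\lambda$ and $\psi^\dagger(-r)$ on $(-\infty,x]$, and let $x\to+\infty$. Only the term $c_r\psi(r)$ contributes to the limit, so
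$$\langle\varphi,\psi^\dagger(-r)\rangle=nr^{n-1}c_r\,(1+O(1/r)).$$
By Theorem 2.3, the functions $c_r$ and $\langle\mu,\psi(r)\rangle$ are regular, with indicators $-s_0$ and $s_1$. Hence $\operatorname{ind}g(r^n)=s_1-s_0>0$, and $g\not\equiv0$. ∎
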